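\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the vanishing of symmetric biderivations on perfect Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of I. Bajo, S. Benayadi and H. Oubba \cite{BBO} that, in characteristic zero, a finite-dimensional perfect Lie algebra has no nonzero symmetric biderivation with values in a finite-dimensional module. The proof rests on two computations: a biderivation of a perfect Lie algebra vanishes on the kernel of the representation, and the values of a symmetric one are annihilated by the Casimir operator. Only the module needs to be finite-dimensional.
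\end{abstract}

\section{Introduction}

Let $\g$ be a Lie algebra and let $\psi:\g\to\mathfrak{gl}(M)$ be a representation. We abbreviate $\psi(x)m$ to $xm$ and $\psi(x)\psi(y)m$ to $xym$. The \emph{derivations} of $\g$ with values in $M$ are the linear maps $D:\g\to M$ satisfying $D([x,y])=xD(y)-yD(x)$, and the \emph{biderivations} are the bilinear maps $\g\times\g\to M$ which are derivations in each variable. The algebra $\g$ is \emph{perfect} when $[\g,\g]=\g$.

Symmetric biderivations with values in the adjoint module are also known as \emph{$A_{BD}$-structures}, because they describe the algebras of biderivation type of Benayadi and Oubba \cite{BO}. Among them are the commutative post-Lie algebra structures, or \emph{CPA-structures}. Burde and Moens \cite{BM} showed that the latter vanish on finite-dimensional complex perfect Lie algebras.

For general modules, Bre\v{s}ar and Zhao \cite{BZ} described the skew-symmetric biderivations of a perfect Lie algebra with values in a module without nonzero invariants. They also found nonzero symmetric biderivations of $\mathfrak{sl}(2)$ with values in infinite-dimensional modules. In finite dimension, Liu, Liu and Zhao \cite{LLZ} proved that symmetric biderivations vanish for complex semisimple Lie algebras and for certain perfect ones. Their argument starts from the case of $\mathfrak{sl}(2)$ and uses root spaces and highest weights. The case of an arbitrary finite-dimensional perfect Lie algebra in characteristic zero was settled by Bajo, Benayadi and Oubba \cite{BBO}. They pass to $A_{BD}$-structures, decompose these along a Levi decomposition, reduce to an abelian radical, compute in the simple $\mathfrak{sl}(2)$-modules, and conclude with the Jacobson--Morozov theorem.

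The purpose of this note is to prove the theorem of \cite{BBO} without any of these steps. We reduce the module rather than the algebra. Once the module is simple, the radical acts trivially, and a formal identity shows that the biderivation does not see it. What remains is handled by a second identity, involving the Casimir operator. Besides Schur's lemma, we use only two textbook facts, which are stated in Section~\ref{casimir}. The argument works directly over the given field and allows $\g$ to have infinite dimension.

The note is organized as follows. In Section~\ref{reduction} we reduce the problem to faithful simple modules. In Section~\ref{casimir} we establish the Casimir identity and deduce the theorem. The earlier ideas on which each of the two computations draws are indicated after its proof.

\section{Reduction to the case of a faithful simple module}\label{reduction}

The ground field $\K$ has characteristic zero, except at the end of Remark~\ref{sharp}. Finite dimensionality is assumed only where it is stated.

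\begin{definition}
A bilinear map $\varphi:\g\times\g\to M$ is a \emph{biderivation} if, for all $x,y,z\in\g$,
\begin{align}
\varphi([x,y],z)&=x\varphi(y,z)-y\varphi(x,z),\label{left}\\
\varphi(x,[y,z])&=y\varphi(x,z)-z\varphi(x,y).\label{right}
\end{align}
It is \emph{symmetric} if moreover $\varphi(x,y)=\varphi(y,x)$ for all $x,y\in\g$.
\end{definition}

\begin{lemma}\label{kernel}
Let $\varphi$ be a biderivation of a perfect Lie algebra $\g$ with values in a module $M$. If $k\in\g$ acts as zero on $M$, then $\varphi(\g,k)=\{0\}$.
\end{lemma}

\begin{proof}
Since $kM=\{0\}$, identity \eqref{right} gives $\varphi(u,[z,k])=z\varphi(u,k)$ for all $u,z\in\g$. Applying this and \eqref{left} to $\varphi([x,y],[z,k])$, in the two possible orders, we obtain
$$zx\varphi(y,k)-zy\varphi(x,k)=xz\varphi(y,k)-yz\varphi(x,k),$$
that is, $[z,x]\varphi(y,k)=[z,y]\varphi(x,k)$. Thus $T(z,x,y)=[z,x]\varphi(y,k)$ is symmetric in its last two arguments and skew-symmetric in its first two. These two exchanges give $T(z,x,y)=-T(y,z,x)$, and applying this rule three times yields $T=-T$. Hence $T=0$.

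As $\g$ is perfect, $T=0$ means that $\g$ annihilates $\varphi(\g,k)$. Then \eqref{left} shows that $\varphi(\g,k)=\varphi([\g,\g],k)=\{0\}$.
\end{proof}

\begin{remark}
Expanding $\varphi([x,y],[z,w])$ in two ways is a well-known device; see \cite[Lemma 2.1]{BZ} and the references given there. The vanishing of $T$ is the ``braid lemma'' familiar from the uniqueness of the Levi-Civita connection. A statement close to Lemma~\ref{kernel}, for complex semisimple algebras, is proved in \cite[Prop. 3.1]{LLZ} by means of weights and Whitehead's lemma.
\end{remark}

\begin{proposition}\label{reduce}
If some perfect Lie algebra has a nonzero symmetric biderivation with values in a finite-dimensional module, then there is such an example in which the module is also simple and faithful.
\end{proposition}

\begin{proof}
Choose an example $\varphi:\g\times\g\to M$ with $\dim M$ minimal. If $N$ is a nonzero submodule, the composite of $\varphi$ with $M\to M/N$ is a symmetric biderivation, so it vanishes by minimality. Thus $\varphi$ takes its values in $N$, and minimality gives $N=M$. Hence $M$ is simple. By Lemma~\ref{kernel} and symmetry, $\varphi$ descends to a nonzero symmetric biderivation of the perfect Lie algebra $\g/\Ker\psi$, which acts faithfully on $M$.
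\end{proof}

\section{The Casimir operator and the main result}\label{casimir}

Recall that a tensor $\Omega=\sum_i e_i\otimes f_i\in\g\otimes\g$ is \emph{symmetric} if $\Omega=\sum_i f_i\otimes e_i$, and \emph{invariant} if
\begin{equation}\label{inv}
\sum_i[x,e_i]\otimes f_i=-\sum_i e_i\otimes[x,f_i]\qquad\text{for all }x\in\g.
\end{equation}
In that case the \emph{Casimir operator} $C=\sum_i\psi(e_i)\psi(f_i)$ commutes with $\psi(\g)$, by \eqref{inv}.

\begin{lemma}\label{cas}
Let $\varphi$ be a symmetric biderivation of a perfect Lie algebra $\g$ with values in a module $M$, and let $C$ be the Casimir operator of a symmetric invariant tensor $\Omega=\sum_i e_i\otimes f_i$. Then $C\varphi(x,y)=0$ for all $x,y\in\g$.
\end{lemma}

\begin{proof}
Put $v=\sum_i\varphi(e_i,f_i)$. The tensor $\sum_i[x,e_i]\otimes f_i$ is skew-symmetric, by \eqref{inv} and the symmetry of $\Omega$. Since $\varphi$ is symmetric, it follows that $\sum_i\varphi([x,e_i],f_i)=0$. By \eqref{left}, this says that
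$$xv=\sum_i e_i\varphi(x,f_i).$$
Let $y$ act on both sides. Using \eqref{inv} and then \eqref{right}, we get
\begin{equation}\label{key}
\begin{aligned}
yxv&=\sum_i\bigl(e_iy\varphi(x,f_i)+[y,e_i]\varphi(x,f_i)\bigr)\\
&=\sum_i e_i\bigl(y\varphi(x,f_i)-\varphi(x,[y,f_i])\bigr)
=\sum_i e_if_i\varphi(x,y)=C\varphi(x,y).
\end{aligned}
\end{equation}
The last term is symmetric in $x$ and $y$, so $[x,y]v=0$ for all $x,y\in\g$. As $\g$ is perfect, $\g v=\{0\}$, and \eqref{key} becomes $C\varphi(x,y)=0$.
\end{proof}

\begin{remark}
The computation \eqref{key} is the one in the classical proof of Whitehead's first lemma \cite[Ch. III]{Jac}, applied to the derivation $\varphi(x,\cdot)$. What the symmetry of $\varphi$ adds is that the vector $\sum_i e_i\varphi(x,f_i)$ occurring there is itself of the form $xv$. Casimir identities have also been applied to the related study of $\delta$-derivations of $\mathfrak{sl}(2)$ in \cite{JLP}.
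\end{remark}

We shall need two classical facts about a finite-dimensional Lie algebra $\g$ with solvable radical $R(\g)$, over a field of characteristic zero.
\begin{enumerate}
\item[(A)] The ideal $[\g,\g]\cap R(\g)$ acts as zero on every finite-dimensional simple $\g$-module \cite[Ch. I, \S5, no. 3, Th. 1]{Bour}.
\item[(B)] If $R(\g)=\{0\}$ and $\psi$ is a faithful finite-dimensional representation, then the form $\tr(\psi(x)\psi(y))$ is nondegenerate. This is a standard consequence of Cartan's criterion \cite[Ch. I, \S6, no. 1, Prop. 1]{Bour}.
\end{enumerate}

\begin{theorem}\label{main}
Let $\g$ be a perfect Lie algebra, of any dimension, over a field of characteristic zero, and let $M$ be a finite-dimensional $\g$-module. Then every symmetric biderivation of $\g$ with values in $M$ is zero.
\end{theorem}

\begin{proof}
Suppose that $\varphi\ne0$ is a counterexample. By Proposition~\ref{reduce} we may assume that $M$ is simple and faithful, so that $0<\dim\g<\infty$. Since $\g$ is perfect, (A) gives $R(\g)=\{0\}$. By (B), the symmetric invariant form $\tr(\psi(x)\psi(y))$ is then nondegenerate.

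Let $(e_i)$ and $(f_i)$ be dual bases for this form. The tensor $\sum_i e_i\otimes f_i$ is symmetric and invariant, because it corresponds to the form itself under the induced module isomorphism $\g\cong\g^*$. Its Casimir operator $C$ has trace $\dim\g\ne0$, so it is a nonzero endomorphism of the simple module $M$. By Schur's lemma $C$ is injective, and Lemma~\ref{cas} gives $\varphi=0$, a contradiction.
\end{proof}

Taking for $M$ the adjoint module, we obtain the other form in which the theorem is stated in \cite{BBO}, and with it the result of \cite[Th. 3.3]{BM}.

\begin{corollary}
On a finite-dimensional perfect Lie algebra over a field of characteristic zero, all $A_{BD}$-structures, and in particular all CPA-structures, are zero.
\end{corollary}

\begin{remark}
The word ``symmetric'' is missing from the last theorem of \cite{BBO}, although it is present in the abstract and the introduction of that paper. It is needed, since the bracket is a biderivation with values in the adjoint module. For an arbitrary biderivation $\varphi$, Theorem~\ref{main} applied to $\varphi(x,y)+\varphi(y,x)$ shows that $\varphi$ is skew-symmetric.
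\end{remark}

\begin{remark}\label{sharp}
Lemma~\ref{cas} holds for modules of any dimension, and so it locates the possible exceptions. Consider the following example from \cite{BZ}. The algebra $\mathfrak{sl}(2)$, with basis $d_{-1},d_0,d_1$ and $[d_i,d_j]=(j-i)d_{i+j}$, acts on $\K[t,t^{-1}]$ by $d_it^n=nt^{n+i}$, and $\varphi(d_i,d_j)=t^{i+j}$ is a nonzero symmetric biderivation. In agreement with the lemma, the Casimir operator $2d_0^2-d_1d_{-1}-d_{-1}d_1$ is zero on this module. In characteristic $p>2$ the same formulas define a nonzero symmetric biderivation with values in the $p$-dimensional quotient $\K[t,t^{-1}]/(t^p-1)$. Thus neither the hypothesis on $\dim M$ nor the one on the characteristic can be dropped from Theorem~\ref{main}.
\end{remark}

\end{document}
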